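# Multi-cover skeins, Markov moves, and a quiver-valued link invariant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Linking, unlinking and the addition of redundant pairs change a symmetric quiver without changing its partition function. We show that these multi-cover skein moves suffice to realize isotopy of links. To every braid we assign an explicit finite quiver whose partition function is the generating series of the symmetrically colored HOMFLY-PT polynomials of its closure. We derive the braid relations and both Markov moves from finitely many multi-cover skein moves. The equivalence class of the quiver is therefore an invariant of oriented links.

## 1 Introduction

The knots-quivers correspondence [2] expresses the symmetrically colored HOMFLY-PT series of a knot as the partition function of a symmetric quiver. That quiver is far from unique. Ekholm, Kucharski and Longhi [1] found three moves that preserve the partition function, and argued that a knot should determine a class of quivers modulo these moves. In this paper we construct such a class for every oriented link.

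### 1.1 Quivers of knots and their equivalences

Stošić and Wedrich constructed quivers for rational and arborescent links [3]. Xiao and Gong recently constructed them for all links [4]. Their quiver depends on a choice of braid, and the link invariant is its partition function.

The moves have been studied separately. In [1] they are used to connect two quivers of the figure-eight knot. They also produce families of quivers of equal size [5], satisfy square and hexagon relations [6], and reproduce wall-crossing in type $A$ [7]. The crossing of two disks has been lifted to the HOMFLY-PT skein [8], and block decompositions for skein triples are studied in [4, 9].

As far as we know, none of these results relates by moves the quivers that come from different diagrams of an arbitrary link. Equality of partition functions does not by itself provide such a sequence of moves.

### 1.2 A quiver-valued invariant

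Let $L=K_1\cup\dots\cup K_\ell$ be an oriented link. Write $H_{\mathbf r}(L)$ for its unreduced HOMFLY-PT invariant, with $K_j$ in zero framing and colored by $S^{r_j}$.

**Theorem 1.1.** *Let $\beta$ be a braid with closure $L$, in which $K_j$ has $n_j$ strands. There is an explicit finite symmetric quiver $Q(\beta)$, with variables of the form $q^ka^lX_j^{1/n_j}$, such that:*

*(a) $P^{Q(\beta)}=\sum_{\mathbf r}H_{\mathbf r}(L)\,X_1^{r_1}\cdots X_\ell^{r_\ell}$.*

*(b) If $\beta$ and $\beta'$ have isotopic closures, with corresponding numbering of components, then $Q(\beta)$ and $Q(\beta')$ are related by finitely many linkings, unlinkings, additions of redundant pairs, and their inverses.*

Part (b) is the main result. It turns every quantity preserved by the moves into a link invariant, whether or not that quantity is defined through the partition function. Corollary 6.1 gives an example. Along the way we derive the Yang–Baxter equation for all symmetric colors at once from the moves.

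Our nodes carry the fractional powers $X_j^{1/n_j}$, which cancel in the partition function. The nodes in [2–4] have degree one. We do not prove that those quivers lie in the class constructed here.

### 1.3 Webs and crossings

We let planar webs act on quivers and write a crossing as a single web. Closing a web gives a quiver that does not depend, up to moves, on where the web is cut open. We can then check each braid relation next to the cut, where it reduces to a cancellation of redundant pairs.

Several ingredients come from earlier work.

- The splitting of nodes, and the use of two unlinkings to reorder a splitting, are from [5]. Splitting is interpreted through unlinking in [10].
- The linear web relations are those of the $q$-Schur category [11].
- Our crossing follows Schauenburg's expression for a braiding in terms of an antipode [12].
- Web evaluations are expanded over cycles in [13].
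- Our closure is in the spirit of Jaeger's composition product [14] and the finite-alphabet trace of [4].

### Organization of the paper

Section 2 recalls the moves and fixes conventions. Section 3 defines the action of webs on quivers, and Section 4 closes webs. Section 5 treats crossings. Section 6 defines $Q(\beta)$ and proves Theorem 1.1.

## 2 Background

### 2.1 Multi-cover skein moves

A *quiver* $Q$ is a finite set of nodes with a symmetric integer matrix $C$ and a variable $x_p$ for each node $p$. Its partition function is

$$P^Q=\sum_{\mathbf d\ge0}(-q)^{\sum C_{pp'}d_pd_{p'}}\prod_p\frac{x_p^{d_p}}{(q^2;q^2)_{d_p}}.\tag{2.1}$$

Variables are monomials in $q^{\pm1}$, $a^{\pm1}$, nonnegative rational powers of the $X_j$, and auxiliary indeterminates. A monomial is *positive* if some $X_j$ occurs in it. A quiver is positive if all its variables are, and then (2.1) is a well-defined formal series.

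In the following moves, $z$ runs over the old nodes and the right-hand sides use the old entries.

- **Unlinking** of $s\ne p$ lowers $C_{sp}$ by one and adds a node $v$ with
$$x_v=q^{-1}x_sx_p,\quad C_{vz}=C_{sz}+C_{pz}-\delta_{sz}-\delta_{pz},\quad C_{vv}=C_{ss}+C_{pp}+2C_{sp}-1.$$
- **Linking** of $s\ne p$ raises $C_{sp}$ by one and adds a node $v$ with
$$x_v=x_sx_p,\quad C_{vz}=C_{sz}+C_{pz},\quad C_{vv}=C_{ss}+C_{pp}+2C_{sp}.$$
- A **redundant pair** may be added or removed. It consists of nodes $s,s'$ with $x_{s'}=q^{-1}x_s$, $C_{ss'}=C_{ss}$, $C_{s's'}=C_{ss}+1$, and equal entries with every other node.

By [1, Section 4], these moves preserve $P^Q$, and linking is the addition of a redundant pair followed by an inverse unlinking. We write $Q\sim Q'$ if a finite chain of moves and their inverses joins $Q$ to $Q'$ through positive quivers.

**Lemma 2.1.** *Let $\nu(p)$ be the vector of exponents of auxiliary indeterminates $\eta_1,\dots,\eta_\ell$ in $x_p$, and let $B$ be a symmetric integer matrix. Replacing $C_{pp'}$ by $C_{pp'}-\nu(p)^TB\nu(p')$, and then substituting monomials in $q,a$ for the $\eta_j$, preserves $\sim$.*

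*Proof.* A new node has $\nu(v)=\nu(s)+\nu(p)$, and the two nodes of a redundant pair have the same $\nu$. Hence the operation commutes with each move. ∎

### 2.2 Links and braids

Two braids have isotopic closures exactly when they are related by conjugations and stabilizations $\beta\leftrightarrow\beta\sigma_n^{\pm1}$, where $\beta\in B_n$ [15].

On closed braids, the framed HOMFLY-PT polynomial is the unique conjugation-invariant function with the following three properties [16]:

- it satisfies $\sigma_i-\sigma_i^{-1}=q-q^{-1}$;
- stabilization multiplies it by $a^{\pm1}$;
- its value on the one-strand braid is $(a-a^{-1})/(q-q^{-1})$.

To color a component by $S^r$, one replaces it by $r$ parallel strands and inserts the Hecke symmetrizer. A unit of framing then contributes $a^rq^{r(r-1)}$ [17].

Below, $[\mathcal P]$ equals $1$ if the statement $\mathcal P$ holds and $0$ otherwise.

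## 3 Webs acting on quivers

### 3.1 Marked quivers and webs

In a *marked quiver on $n$ wires*, each node is either *closed* or *open*. An open node sits on one of the wires $1,\dots,n$, numbered from left to right, and has a *color* in a totally ordered set. The nodes with a given wire and color form a *pile*. We use three operations.

- A **weight** is given by a symmetric integer matrix $K$ and monomials $\lambda_1,\dots,\lambda_n$. For $p$ on wire $i$ and $p'$ on wire $j$, including $p=p'$, it adds $K_{ij}$ to $C_{pp'}$. It also multiplies $x_p$ by $\lambda_i$.
- A **merge** $m$ unites two adjacent wires and changes nothing else.
- A **split** $\Delta$ doubles a wire. Choose a total order on the nodes of that wire in which smaller colors come first. Replace each such node $p$ by two copies $p^L,p^R$ on the new wires. They inherit the color, variable and entries of $p$, with one correction:
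$$C_{p^Rp'^L}=C_{pp'}+[p<p'].$$

A *web* is a finite composition of these operations, with the rightmost factor acting first. We picture it as a planar graph and write $\otimes$ for juxtaposition. A web is *positive* if it contains a weight whose $\lambda_i$ are all positive.

Let $\phi$ assign to each color an output wire of the web $W$, called its *target*. We define $\langle\phi|W|Q\rangle$ by applying $W$ to $Q$, deleting the open nodes that are not on their target, and forgetting the marks. A node that can no longer reach its target may equally well be deleted earlier.

We always assume that $W$ or $Q$ is positive, and that closed nodes are positive. All quivers in the chains of moves below are then positive.

### 3.2 Routes

Fix a total order on each pile of $Q$ and *propagate* it as follows. Both outputs of a split inherit the order. At a merge, within each color, the nodes from the left wire come first.

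A *route* is a path through $W$, labelled by a color and ending on the target of that color. For routes with the same color and initial wire, put $\alpha<\alpha'$ if $\alpha$ turns left where they first separate. A closed node is given a single empty route.

The nodes of $\langle\phi|W|Q\rangle$ are the pairs $(p,\alpha)$, where $\alpha$ starts from the pile of $p$. Their data are

$$x_{(p,\alpha)}=x_p\lambda_\alpha,\qquad C_{(p,\alpha)(p',\alpha')}=C_{pp'}+D_{\alpha\alpha'}+\theta.\tag{3.1}$$

Here $\lambda_\alpha$ is the product of the monomials met by $\alpha$. The term $\theta$ is $1$ if $p,p'$ lie in the same pile and either $p<p'$, $\alpha>\alpha'$ or $p>p'$, $\alpha<\alpha'$. Otherwise it is $0$.

The term $D_{\alpha\alpha'}$ depends only on the routes. It is the contribution of the weights plus one of the following counts.

- For different colors, count the splits at which the routes separate with the smaller color turning right.
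- For equal colors, count the common segments, from a merge to a split, in which the route entering from the left leaves to the right.

Indeed, a split contributes only where two routes separate. For equal colors, the order at that split was fixed by the merge at which the routes last joined. If there is no such merge, it is the initial order, which gives $\theta$.

### 3.3 Proof of invariance: change of order

**Lemma 3.1.** *The class of $\langle\phi|W|Q\rangle$ does not depend on the orders chosen at the splits.*

*Proof.* We first change the initial order in (3.1). It suffices to exchange two neighbors $p<p'$ in a pile.

For any total order $\prec$ on the routes of this pile, define $Q_\prec$ by (3.1), except that the term $\theta$ between $(p,\alpha)$ and $(p',\alpha')$ is $[\alpha'\prec\alpha]$. The original order of the routes and its reverse give the two quivers we must compare. It is therefore enough to treat orders that differ by exchanging neighbors, say $\alpha_1\prec\alpha_2$ and $\alpha_2\prec'\alpha_1$.

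In $Q_\prec$, unlink $(p,\alpha_2)$ and $(p',\alpha_1)$. In $Q_{\prec'}$, unlink $(p,\alpha_1)$ and $(p',\alpha_2)$. The old nodes now have the same entries in both quivers. The two new nodes have the same variable and diagonal entry, and they receive the same contributions from $C$ and $D$.

It remains to compare the $\theta$ terms and Kronecker deltas in their rows. In both quivers:

- the contribution against $(p,\gamma)$ is $1$ if $\gamma$ comes after both $\alpha_1$ and $\alpha_2$, and $0$ otherwise;
- the contribution against $(p',\gamma)$ is $1$ if $\gamma$ comes before both, and $0$ otherwise.

Against any other $(p'',\gamma)$ the contributions agree, because $p''$ compares in the same way with $p$ and $p'$. The two unlinked quivers thus coincide.

Now choose arbitrary orders at the splits. Let $Q_k$ be the result of using them at the first $k$ splits and propagating afterwards. Both $Q_{k-1}$ and $Q_k$ have the form (3.1) for the marked quiver present just before the $k$-th split. They differ only in its initial order, so $Q_{k-1}\sim Q_k$. ∎

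### 3.4 Proof of invariance: moves before a web

**Lemma 3.2.** *The class of $\langle\phi|W|Q\rangle$ is unchanged by the following moves on $Q$:*

*(a) removing a redundant pair whose nodes are both closed or lie in the same pile;*

*(b) linking or unlinking a closed node $s$ and an open node $p$, with the new node placed in the pile of $p$.*

*Proof.* (a) The closed case is immediate. Otherwise, order the pile so that $s<s'$ are neighbors, and let $\alpha$ be its largest route. For $\gamma<\alpha$, both $(s,\alpha)$ and $(s',\alpha)$ have entry $C_{ss}+D_{\alpha\gamma}$ with $(s,\gamma)$. Both have entry $C_{ss}+D_{\alpha\gamma}+1$ with $(s',\gamma)$. Their entries with all other nodes also agree, so they form a redundant pair. Remove it and continue with the next largest route.

(b) By (a), we need only treat unlinking. Let $Q'$ be the unlinked quiver, with matrix $C'$ and new node $v$, and place $v$ immediately after $p$.

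In $\langle\phi|W|Q\rangle$, unlink $s$ from the nodes $(p,\alpha)$ in increasing order of $\alpha$. Call the new nodes $v_\alpha$. When $\alpha$ is reached, the entry between $s$ and $(p,\gamma)$ is $C_{sp}-[\gamma<\alpha]$. Therefore

$$C_{v_\alpha s}=C'_{vs},\qquad C_{v_\alpha(p,\gamma)}=C'_{vp}+D_{\alpha\gamma}+[\gamma>\alpha].$$

Since $C'_{vs}+C'_{vp}+1=C'_{vv}$, we also get $C_{v_\alpha v_\gamma}=C'_{vv}+D_{\alpha\gamma}$.

These are the entries that (3.1) assigns to $(v,\alpha)$. The variables agree, and so do the remaining entries, since $p$ and $v$ are neighbors. We have obtained $\langle\phi|W|Q'\rangle$. ∎

## 4 Closing a web

### 4.1 Reflection

Suppose $Q$ has no closed nodes and exactly one node of each color $c$, placed on wire $\iota(c)$. With its variables understood, we write the evaluation as $\langle\phi|W|\iota\rangle_C$.

Let $I(\iota)$ be the symmetric matrix with zero diagonal and $I(\iota)_{cc'}=[\iota(c)>\iota(c')]$ for $c<c'$. The *reflection* $W^{\rm op}$ reverses the order of the operations and interchanges merges and splits.

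**Lemma 4.1.** *With propagated orders,*
$$\langle\phi|W|\iota\rangle_C=\langle\iota|W^{\rm op}|\phi\rangle_{C+I(\phi)-I(\iota)}.$$

*Proof.* Reversing routes identifies the nodes and their variables. It preserves the contribution of the weights and the count for equal colors.

For colors $c<c'$, consider the statement that route $c$ is strictly to the right of route $c'$. By planarity, it becomes true exactly at the splits counted for $W$. It becomes false exactly at the merges whose reflections are counted for $W^{\rm op}$. The two counts therefore differ by $I(\phi)_{cc'}-I(\iota)_{cc'}$. ∎

### 4.2 Two traces

Let $\mathsf S_n$ be the marked quiver with two nodes $i^+,i^-$ on each wire $i$. Each node has its own color, and the colors are ordered by

$$n^-<\dots<1^-<1^+<\dots<n^+.$$

The matrix is diagonal, with

$$C_{i^+i^+}=0,\quad x_{i^+}=1,\qquad C_{i^-i^-}=1,\quad x_{i^-}=q^{-1}a^2.$$

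Put $\kappa(i^\pm)=i$. For a positive web $W$ from $n$ wires to $n$ wires, define

$$\operatorname{tr}(W)=\langle\kappa|W|\mathsf S_n\rangle.$$

Define $\tau(W)$ in the same way, using only the nodes $i^+$. By Lemma 4.1, both traces are invariant under reflection.

**Lemma 4.2.** *If $VW$ is positive, then $\operatorname{tr}(VW)\sim\operatorname{tr}(WV)$ and $\tau(VW)\sim\tau(WV)$.*

*Proof.* We may assume that $W$ is a single operation. For a weight the claim is clear, because each route ends on the wire where it starts.

Let $W$ be a split of wire $i$. In $\operatorname{tr}(V\Delta)$, the split produces four nodes, which we call $L^\pm,R^\pm$. Choose the orders inside $V$ as if these had distinct colors, ordered by $R^-<L^-<L^+<R^+$. This is allowed by Lemma 3.1.

After the split we then have exactly $\mathsf S_{n+1}$, apart from two extra entries equal to $1$. One is between $R^-$ and $L^-$, and the other is between $R^-$ and $L^+$.

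In $\operatorname{tr}(\Delta V)$ we start from $\mathsf S_{n+1}$ itself. At the final split, the surviving descendants of $L^\pm$ turn left and those of $R^\pm$ turn right. This adds precisely the same extra entries, so the two quivers are equal. Omitting the minus nodes proves the claim for $\tau$.

The case of a merge follows by reflection. ∎

## 5 Crossings

### 5.1 Simple crossings

Let $\epsilon=\pm1$. Let $S_\epsilon$ be the weight on one wire with $K=\epsilon$ and $\lambda=q^{-\epsilon}$. Put $\Delta_+=\Delta$. Let $\Delta_-$ be $\Delta$ followed by the weight that subtracts $1$ from all entries between its two outputs. The *crossing* is the web

$$T^\epsilon=(m\otimes m)\,(S_\epsilon\otimes\Delta_\epsilon m\otimes S_\epsilon)\,(\Delta_\epsilon\otimes\Delta_\epsilon).\tag{5.1}$$

We write $T_i^\epsilon$ when it acts on wires $i,i+1$. The graph of $T^+$, with its weights, is its own reflection.

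Each incoming node has three descendants, which we number from left to right.

- A left node $p$ gives $p^1,p^2$ on the left output and $p^3$ on the right output.
- A right node $s$ gives $s^1$ on the left output and $s^2,s^3$ on the right output.

The nodes $p^1$ and $s^3$ are those that pass through $S_\epsilon$. Their variables are multiplied by $q^{-\epsilon}$.

Choose one total order, compatible with colors, on all nodes of the two wires, and use it at all three splits. Put $\chi(z,z')=[z<z']$ if $\epsilon=+1$, and $\chi(z,z')=[z<z']-1$ if $\epsilon=-1$. Then (5.1) adds the following amounts to the inherited entries and changes no others.

| Pair of nodes | Amount added |
|---|---|
| $p^i,\ p'^j$ with $i>j$ | $\chi(p,p')$ |
| $s^i,\ s'^j$ with $i>j$ | $\chi(s,s')$ |
| $p^1,\ p'^1$ or $s^3,\ s'^3$ | $\epsilon$ |
| $p^3,\ s^1$ | $\chi(p,s)$ |
| $s^2,\ p^2$ | $\chi(s,p)$ |

Each pair $\{p^1,p^2\}$ has the variables and the $2\times2$ block of a redundant pair. Subtract the row of $p^1$ from that of $p^2$. At the other nodes, the only possibly nonzero differences are:

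- $-\chi(p',p)$ at $p'^1$ and at $p'^2$, for $p'\ne p$;
- $\chi(s,p)$ at $s^2$.

The pairs $\{s^2,s^3\}$ behave in the same way. The row of $s^2$ minus that of $s^3$ is $-\chi(s,s')$ at $s'^2$ and $s'^3$, and $\chi(s,p)$ at $p^2$. This gives the following rule.

**Cancellation rule.** Suppose the terms $\chi(s,p)$ that involve a pair vanish. For $\epsilon=+1$, a left pair is redundant if it is the smallest left pair remaining, and a right pair is redundant if it is the largest right pair remaining. For $\epsilon=-1$, interchange smallest and largest.

**Lemma 5.1.** *Suppose that every color on the left wire is at most every color on the right wire if $\epsilon=+1$, and at least every such color if $\epsilon=-1$. Then, up to redundant pairs within piles, $T^\epsilon$ exchanges the two wires and adds $\epsilon$ to the entries between them.*

*Proof.* Order the left nodes first if $\epsilon=+1$, and last if $\epsilon=-1$. Then $\chi(s,p)=0$ and $\chi(p,s)=\epsilon$. The rule removes all the pairs and leaves the nodes $p^3$ and $s^1$. ∎

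### 5.2 Proof of invariance: braid relations

Write $W\equiv W'$ if

$$\tau\big(V(1\otimes W\otimes1)\big)\sim\tau\big(V(1\otimes W'\otimes1)\big)$$

for every positive web $V$ and any number of extra wires on either side. By Lemmas 4.1 and 4.2, this relation is preserved by reflection and by composition on both sides.

**Proposition 5.2.** *The following relations hold. In (iii), $\lambda$ and $\mu$ are weights on one wire with $K=0$.*

*(i) $T^-T^+\equiv1\equiv T^+T^-$.*

*(ii) $T_1^+T_2^+T_1^+\equiv T_2^+T_1^+T_2^+$, and $T_i^+T_j^+\equiv T_j^+T_i^+$ for $|i-j|\ge2$.*

*(iii) $T^\epsilon(\lambda\otimes\mu)\equiv(\mu\otimes\lambda)T^\epsilon$.*

*(iv) $T^\epsilon(m\otimes1)\equiv(1\otimes m)T_1^\epsilon T_2^\epsilon$ and $T^\epsilon(1\otimes m)\equiv(m\otimes1)T_2^\epsilon T_1^\epsilon$.*

*(v) $\Delta m\equiv(m\otimes m)T_2^+(\Delta\otimes\Delta)$.*

*Proof.* The initial quiver for $\tau$ has one node on each wire, with colors increasing from left to right. Apply both sides of (ii)–(v) to it, taking $\epsilon=+1$. Every crossing encountered satisfies the hypothesis of Lemma 5.1. After replacing each crossing by an exchange of wires, both sides give the same marked quiver. Lemmas 3.1 and 3.2 carry this identification through $V$.

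The same argument gives $T^-T^+\equiv1$, since the first crossing puts the colors in the order required for the second. Reflecting gives $T^+(T^-)^{\rm op}\equiv1$. Hence

$$T^-\equiv T^-T^+(T^-)^{\rm op}\equiv(T^-)^{\rm op},$$

which completes (i). The cases $\epsilon=-1$ of (iii) and (iv) follow by composing with inverse crossings. ∎

Relation (v) is the form that the HOMFLY-PT skein relation takes for all symmetric colors at once.

The colors of $\mathsf S_n$ do not satisfy the hypothesis of Lemma 5.1. The next proposition shows that the relations nevertheless hold for $\operatorname{tr}$.

**Proposition 5.3.** *If $W\equiv W'$ and $V$ is positive, then $\operatorname{tr}(VW)\sim\operatorname{tr}(VW')$.*

*Proof.* Let $\iota$ place the $2n$ colors of $\mathsf S_n$ on $2n$ wires in increasing order, so that $I(\iota)=0$. Choose a reduced word for a permutation that brings them into the order $1^-,1^+,\dots,n^-,n^+$.

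Build a web $U$ as follows. Realize each letter by $T^+$, followed by the weight that subtracts $1$ between the two exchanged wires. Then merge the wires in pairs. Since the word is reduced, Lemma 5.1 applies at every crossing. Up to redundant pairs, $U$ therefore moves the nodes from position $\iota$ to position $\kappa$ and preserves any initial matrix.

Let $C$ be the matrix of $\mathsf S_n$, and let $Y$ be a positive web. Using this property of $U$ and Lemma 4.1 alternately, we find

$$\operatorname{tr}(Y)=\langle\kappa|Y^{\rm op}|\kappa\rangle_C\sim\langle\kappa|Y^{\rm op}U|\iota\rangle_C=\langle\iota|U^{\rm op}Y|\kappa\rangle_{C+I(\kappa)}\sim\langle\iota|U^{\rm op}YU|\iota\rangle_{C+I(\kappa)}.$$

The last quiver is $\tau(U^{\rm op}YU\Lambda_0)$, where the weight $\Lambda_0$ supplies the matrix $C+I(\kappa)$ and the variables of $\mathsf S_n$. Neither $U$ nor $\Lambda_0$ depends on $Y$. Taking $Y=VW$ and $Y=VW'$ proves the claim. ∎

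### 5.3 Proof of invariance: stabilization

**Lemma 5.4.** *Let $W$ be a web on $n$ wires. Let $\Lambda$ be a weight on $n+1$ wires with $K=0$ and positive $\lambda_1,\dots,\lambda_{n+1}$. Then*

$$\operatorname{tr}\big((W\otimes1)T_n^\epsilon\Lambda\big)\sim\operatorname{tr}(W\Lambda').$$

*Here $\Lambda'$ agrees with $\Lambda$ on the first $n$ wires, except that $K_{nn}=2\epsilon$ and*

$$\lambda_n'=q^{-2}a^2\lambda_n\lambda_{n+1}\quad(\epsilon=+1),\qquad\lambda_n'=\lambda_n\lambda_{n+1}\quad(\epsilon=-1).$$

*Proof.* At the crossing, the left nodes are $p=n^\pm$ and the right nodes are $s_\pm=(n+1)^\pm$. Their order is $s_-<p<s_+$.

The last wire is never touched again. We may thus delete the nodes $p^3$ and $s_\pm^1$, which cannot reach their targets, and declare $s_\pm^2,s_\pm^3$ closed.

If $\epsilon=+1$, then $\chi(s_+,p)=0$. The cancellation rule removes the pair of $s_+$, and we put $s=s_-$. If $\epsilon=-1$, then $\chi(s_-,p)=0$. The rule removes the pair of $s_-$, and we put $s=s_+$. In both cases

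$$C_{s^2p^2}=C_{s^2s^3}=\epsilon,\qquad C_{s^2s^2}=(1+\epsilon)/2.$$

Apart from $C_{s^2p^2}$, all entries between the closed pair and the open nodes vanish.

If $\epsilon=+1$, unlink $s^2$ from the nodes $p^2$ in increasing order. If $\epsilon=-1$, link it to them in decreasing order. Call the new nodes $v_p$. The formulas of Section 2.1 give

$$C_{v_ps^2}=C_{v_ps^3}=\epsilon,\qquad C_{v_pp'^2}=C_{v_pp'^1}=C_{pp'}+\chi(p,p'),\qquad C_{v_pv_{p'}}=C_{pp'}+2\epsilon.$$

The node $v_p$ has the same entries as $p$ with nodes on the other wires. Its variable is $q^{-2}a^2\lambda_{n+1}x_p$ if $\epsilon=+1$, and $\lambda_{n+1}x_p$ if $\epsilon=-1$.

The pair $\{s^2,s^3\}$ is now redundant, and we remove it. Each $v_p$ has equal entries with $p'^1$ and $p'^2$, so the cancellation rule then removes the left pairs. What remains is $\Lambda'\mathsf S_n$. Every move used is covered by Lemma 3.2. ∎

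## 6 The quiver of a link

### 6.1 Definition

Write $\beta\in B_n$ as a word, and let $T_\beta$ be the web obtained by replacing each $\sigma_i^\epsilon$ by $T_i^\epsilon$. Let $e_j$ be the signed number of self-crossings of $K_j$. Put

$$B_{jj}=2e_j,\qquad B_{jk}=\operatorname{lk}(K_j,K_k)\quad(j\ne k).$$

Let $\Lambda$ be the weight with $K=0$ that puts $X_j^{1/n_j}$ on every wire of $K_j$, and an extra factor $\eta_j$ on one of them. We define $Q(\beta)$ by applying Lemma 2.1 to $\operatorname{tr}(T_\beta\Lambda)$, with this matrix $B$ and the substitution

$$\eta_j=(q/a)^{n_j+e_j}.\tag{6.1}$$

Its nodes are the routes that return to their initial wire, each taken with the two colors of that wire. Its matrix is read off from (3.1).

For the one-strand braid we get $C=\operatorname{diag}(0,1)$ with variables $qa^{-1}X$ and $aX$. This is the usual quiver of the unknot.

### 6.2 Equivalence of quivers

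*Proof of Theorem 1.1(b).* We first allow more general weights $\Lambda$. We distribute $X_j$ over the wires of $K_j$ with any positive rational exponents that sum to one, and we place $\eta_j$ on any one of those wires.

The class of $\operatorname{tr}(T_\beta\Lambda)$ does not depend on these choices. To see this, factor $\Lambda=\Lambda_1\Lambda_2$ with $\Lambda_1$ positive. By Propositions 5.2(iii) and 5.3, we can slide $\Lambda_2$ through $T_\beta$. Lemma 4.2 then returns it to the start, with its wires permuted. In this way $\eta_j$, or a small power of $X_j$, moves to the next wire of $K_j$. Finitely many such steps connect any two choices.

By Proposition 5.2(i) and (ii), the class does not depend on the word for $\beta$.

For conjugation, consider $\operatorname{tr}(T_\gamma T_\beta T_{\gamma^{-1}}\Lambda)$. Write $\Lambda$ as a product of two positive weights, and slide them through $T_{\gamma^{-1}}$ one at a time. Lemma 4.2 and relation (i) then cancel $T_{\gamma^{-1}}$ against $T_\gamma$.

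The numbers $n_j$, $e_j$ and $B_{jk}$ are unchanged in all these steps, so Lemma 2.1 gives equivalent quivers.

Finally, consider $\beta\sigma_n^\epsilon$. Let $K_j$ be the component through wire $n$, and place $\eta_j$ on that wire. Stabilization raises $n_j$ by $1$ and $e_j$ by $\epsilon$. We compare this with Lemma 5.4.

- The term $K_{nn}=2\epsilon$ cancels the change in $B_{jj}$.
- If $\epsilon=+1$, the factor $q^{-2}a^2$ cancels the change in (6.1). If $\epsilon=-1$, there is no such factor and (6.1) does not change.
- The product $\lambda_n\lambda_{n+1}$ again gives an allowed distribution of $X_j$.

Thus $Q(\beta\sigma_n^\epsilon)\sim Q(\beta)$. Markov's theorem completes the proof. ∎

### 6.3 The partition function

*Proof of Theorem 1.1(a).* Give each wire a polynomial ring with one variable $t_c$ for each color. Represent a marked quiver by (2.1), with each $x_p$ multiplied by the variable for its wire and color. We call the polynomial degree $r_i$ on wire $i$ its *thickness*.

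Webs then act linearly. A merge is multiplication, and a weight is the scalar $(-q)^{\sum K_{ij}r_ir_j}\prod\lambda_i^{r_i}$. By the $q$-Vandermonde identity, a split is

$$t^{\mathbf n}\longmapsto\sum_{\mathbf k}q^{2\sum_{c<c'}(n_c-k_c)k_{c'}}\prod_c\binom{n_c}{k_c}_{q^2}\;t^{\mathbf k}\otimes t^{\mathbf n-\mathbf k}.\tag{6.2}$$

Hence $P^{\operatorname{tr}(W)}=\sum_{\mathbf r}\operatorname{Tr}_{\mathbf r}(W)$, where $\operatorname{Tr}_{\mathbf r}$ is a fixed linear combination of diagonal matrix elements in thickness $\mathbf r$.

Put an indeterminate on each edge outside the crossings and compare coefficients. This shows that cyclicity, the relations of Proposition 5.2, and stabilization hold for $\operatorname{Tr}$ with prescribed thicknesses. By relation (iii), $\operatorname{Tr}_{\mathbf r}(T_\beta)$ vanishes unless the thickness is constant on each component. A strand of thickness zero can be erased, by Lemma 5.1 with one empty wire.

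*Thickness one.* Expanding (5.1) gives $T^+=\Delta m-1$ and $T^-=q^{-2}\Delta m-1$. Therefore $\sigma=q^{-1}T^+$ satisfies $\sigma-\sigma^{-1}=q-q^{-1}$.

Lemma 5.4 gives the stabilization factors $a^2$ and $q^{-2}$. A single wire has trace $(1-a^2)/(1-q^2)$. By the uniqueness recalled in Section 2.2, for a $d$-strand braid $\gamma$ of writhe $e$,

$$(q/a)^d\,q^{-e}\operatorname{Tr}_{(1,\dots,1)}(T_\gamma)\tag{6.3}$$

is the framed HOMFLY-PT polynomial of its closure.

*Arbitrary thickness.* Let $\Delta^{(r)}$ split thickness $r$ into $r$ wires of thickness one, and let $m^{(r)}$ merge them. Formula (6.2) gives

$$m^{(r)}\Delta^{(r)}=[r]_{q^2}!\,,\qquad\Delta^{(r)}m^{(r)}=\sum_{w\in S_r}T_w,$$

where $T_w$ is the positive permutation braid of $w$. For the second identity, note that both sides agree on words with weakly increasing colors. Both are also multiplied by $q^2$ when precomposed with any $T_i^+$, so they agree on all words.

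Thus $\Delta^{(r)}m^{(r)}/[r]_{q^2}!$ is the Hecke symmetrizer. Insert $m^{(r)}\Delta^{(r)}/[r]_{q^2}!=1$ on each wire, and slide the merges through $T_\beta$ using relation (iv). By cyclicity, $\operatorname{Tr}_{\mathbf r}(T_\beta)$ is the trace of the cabled braid with symmetrizers inserted.

This cable has $\sum n_jr_j$ strands and writhe $\sum e_jr_j^2+2\sum_{j<k}B_{jk}r_jr_k$. Apply (6.3) and divide by the framing factors $(a^{r_j}q^{r_j(r_j-1)})^{e_j}$. The result is

$$H_{\mathbf r}(L)=(-q)^{-\mathbf r^TB\mathbf r}\prod_j(q/a)^{(n_j+e_j)r_j}\,\operatorname{Tr}_{\mathbf r}(T_\beta).$$

The prefactor is exactly the effect of $B$ and (6.1) in the definition of $Q(\beta)$. ∎

### 6.4 Supersymmetric vacua

The vacua of the 3d $\mathcal N=2$ theory $T[Q]$ of [1] solve the equations

$$1-y_p=(-1)^{C_{pp}}\,x_p\big|_{q=1}\prod_zy_z^{C_{pz}}.$$

For a positive quiver, iteration gives a unique solution in formal series with constant term $1$. Let $F(Q)$ be the field that this solution generates over $\mathbb Q(a,X_j^{1/k}:j\le\ell,\ k\ge1)$.

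**Corollary 6.1.** *The field $F(Q(\beta))$ is an invariant of the closure of $\beta$.*

*Proof.* After unlinking $s$ and $p$, substitution shows that the solution is

$$y_s'=\frac{y_s+y_p-1}{y_p},\qquad y_p'=\frac{y_s+y_p-1}{y_s},\qquad y_v'=\frac{y_sy_p}{y_s+y_p-1},$$

with the other $y_z$ unchanged. Conversely $y_s=y_s'y_v'$ and $y_p=y_p'y_v'$, as in [1, Section 5.4]. The field is therefore unchanged.

For a redundant pair, $y_sy_{s'}=1$. The other $y_z$ are unchanged, and $1-y_s$ is a monomial in them with coefficient in the base field. So all the moves preserve $F$, and Theorem 1.1(b) applies. ∎

This field is defined by the individual vacuum variables rather than by the partition function. We do not know whether it, or the class of $Q(\beta)$, separates two links with the same symmetrically colored HOMFLY-PT polynomials.

## References

1. T. Ekholm, P. Kucharski, P. Longhi, *Multi-cover skeins, quivers, and 3d $\mathcal N=2$ dualities*, arXiv:1910.06193.
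2. P. Kucharski, M. Reineke, M. Stošić, P. Sułkowski, *Knots-quivers correspondence*, arXiv:1707.04017.
3. M. Stošić, P. Wedrich, *Rational links and DT invariants of quivers*, arXiv:1711.03333; *Tangle addition and the knots-quivers correspondence*, arXiv:2004.10837.
4. Y. Xiao, Y. Gong, *Quivers and skein blocks for coloured HOMFLYPT invariants*, arXiv:2612.19759.
5. J. Jankowski, P. Kucharski, H. Larraguível, D. Noshchenko, P. Sułkowski, *Permutohedra for knots and quivers*, arXiv:2105.11806.
6. P. Kucharski, H. Larraguível, D. Noshchenko, P. Sułkowski, *Unlinking symmetric quivers*, arXiv:2312.14905.
7. P. Kucharski, P. Longhi, D. Noshchenko, S. Park, P. Sułkowski, *Quivers and BPS states in 3d and 4d*, arXiv:2508.09729.
8. L. Nakamura, *Recursion relations and BPS-expansions in the HOMFLY-PT skein of the solid torus*, arXiv:2401.10730.
9. S. Chauhan, P. Kucharski, L. Nakamura, D. Noshchenko, R. Pichai, V. K. Singh, M. Stošić, *Worldsheet skeins and block decomposition of quivers*, arXiv:2611.07455.
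10. T. Ekholm, P. Kucharski, P. Longhi, *Knot homologies and generalized quiver partition functions*, arXiv:2108.12645.
11. J. Brundan, *The $q$-Schur category and polynomial tilting modules for quantum $GL_n$*, arXiv:2407.07228.
12. P. Schauenburg, *On the braiding on a Hopf algebra in a braided category*, New York J. Math. 4 (1998).
13. S. Garoufalidis, R. van der Veen, *A generating series for Murakami–Ohtsuki–Yamada graph evaluations*, arXiv:1312.2117.
14. F. Jaeger, *Composition products and models for the Homfly polynomial*, Enseign. Math. 35 (1989).
15. J. Birman, *Braids, Links, and Mapping Class Groups*, Princeton University Press, 1974.
16. V. F. R. Jones, *Hecke algebra representations of braid groups and link polynomials*, Ann. of Math. 126 (1987).
17. A. K. Aiston, H. R. Morton, *Idempotents of Hecke algebras of type A*, J. Knot Theory Ramifications 7 (1998).
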